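\documentclass{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[small]{titlesec}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{Th*}{Theorem}
\newcommand\Remark{\smallskip\noindent{\it Remark.~}}

\newcommand\QQ{\mathbb Q}
\newcommand\Zl{\mathbb Z_\ell}
\newcommand\Ql{\mathbb Q_\ell}
\newcommand\Qlb{\overline{\mathbb Q}_\ell}
\newcommand\CC{\mathcal C}
\newcommand\Cl{\mathcal C\!\ell}
\newcommand\EE{\mathcal E}
\newcommand\UU{\mathcal U}
\newcommand\p{\mathfrak p}
\newcommand\bS{{\bar S}}
\newcommand\bT{{\bar T}}
\newcommand\mmu{\boldsymbol\mu}
\newcommand\reg{{\rm reg}}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\rk{rk}

\begin{document}

\title{\Large\bf A direct computation of the defect\\
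of $S$-ramified $T$-split Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Résumé.}
Cette note donne une preuve courte du théorème de Jaulent sur le défaut et les
invariants $\lambda$ des modules d'Iwasawa $S$-ramifiés $T$-décomposés. Le défaut
se lit sur deux groupes de classes d'un même étage de la tour, ce qui rend inutile
l'hypothèse de Leopoldt.\par}\smallskip

{\footnotesize
\noindent{\bf Abstract.}
This note gives a short proof of Jaulent's theorem on the defect and the
$\lambda$-invariants of $S$-ramified $T$-split Iwasawa modules. The defect is read
from two class groups of a single layer of the tower, and Leopoldt's conjecture no
longer has to be assumed.\par}

\section*{Introduction}

Let $K_\infty=\bigcup K_n$ be a $\Zl$-extension of a number field $K$. By Iwasawa's
theorem, the $\ell$-class group of $K_n$ has order $\ell^{\mu\ell^n+\lambda n+\nu}$
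for large $n$, where $\mu$ and $\lambda$ are invariants of the inverse limit of these
groups. If one allows ramification at some places and imposes splitting at others
\cite{JM,J2}, the limit may have positive rank. Computations of Salle \cite{Sa} showed
that the coefficient of $n$ can then differ from its $\lambda$-invariant. Jaulent,
Maire and Perbet \cite{JMP} established the corrected formula, and Jaulent \cite{J3}
studied the difference, called the {\em defect}, in the following setting.\smallskip

Throughout, $\ell$ is odd, $F$ is totally real of degree $d$, and $K$ is a CM field
containing $\mmu_\ell$, abelian over $F$, with group $\Delta$ of order prime to
$\ell$. The tower $K_\infty/K$ is the cyclotomic one, $\gamma$ is a topological
generator of its group $\Gamma$, and $\Lambda=\Zl[[\gamma-1]]$. Thus
$\Gal(K_\infty/F)=\Delta\times\Gamma$.

A $\Zl[\Delta]$-module $M$ is the sum of its components $M_\varphi$, where $\varphi$
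runs over the $\Ql$-irreducible characters of $\Delta$. We write $[M]$ for the
character of $\Ql\otimes M$. If $M$ is finite, $\lg M$ is the character such that
$\langle\lg M,\varphi\rangle=v_\ell(|M_\varphi|)$. The {\em structural characters}
$\rho,\mu,\lambda$ of a finitely generated $\Lambda[\Delta]$-module $X$ are defined in
the same way: their scalar products with $\varphi$ are the $\Lambda$-rank of
$X_\varphi$ and the two Iwasawa invariants of its $\Lambda$-torsion
submodule.\smallskip

Let $\bS$ and $\bT$ be disjoint finite sets of finite places of $F$. We denote by
$\Cl^\bS_\bT(K_n)$ the Galois group of the maximal abelian pro-$\ell$-extension of
$K_n$ that is unramified outside $\bS$ and totally split above $\bT$. The same group
for $K_\infty$ is the finitely generated $\Lambda[\Delta]$-module
$\CC^\bS_\bT=\varprojlim\Cl^\bS_\bT(K_n)$. Its structural characters are written
$\rho^\bS_\bT,\mu^\bS_\bT,\lambda^\bS_\bT$. We call the pair $(\bS,\bT)$
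{\em admissible} if $\bS\cup\bT$ contains the set $L$ of places above $\ell$.

\begin{Th}[Theorem of parameters, \cite{JMP,J3}]\label{param}
For each admissible pair there is a unique virtual character $\kappa^\bS_\bT$, the
defect, such that $x^\bS_\bT(n)=\lg\big(\Cl^\bS_\bT(K_n)/\ell^n\big)$ satisfies
\[
x^\bS_\bT(n)=n\ell^n\rho^\bS_\bT+\ell^n\mu^\bS_\bT
+n\,(\lambda^\bS_\bT-\kappa^\bS_\bT)+O(1).
\]
\end{Th}

Our aim is a simpler proof of the main theorem of \cite{J3}. There, the mirror
identities turn the defect into a difference of $\lambda$-invariants, which is then
computed over $K_\infty$ under Leopoldt's conjecture. We go in the opposite direction.
Splitting at tame places does not change the Iwasawa module, so one module $X$ has two
descents to a layer $K_e$, one with the splitting condition and one without. The defect
is the difference between the imaginary characters of the two resulting class groups,
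and class field theory gives this difference at once (Section~4). The mirror identities
then yield the $\lambda$-invariants.

Theorem \ref{param} and the mirror identities, which \cite{J3} takes from earlier
papers, are proved here too. We assume only class field theory, Kummer theory, the unit
theorem, the structure theory of $\Lambda$-modules and, when $F=\QQ$, Brumer's theorem.

\section{Statement of the main theorem}

Let $\omega$ be the character of $\Delta$ on $\mmu_{\ell^\infty}$, let
$\chi^*(\tau)=\omega(\tau)\chi(\tau^{-1})$ be the mirror involution, and let $1$ and
$\chi_\reg$ be the unit and regular characters. The signs $\oplus$ and $\ominus$ mark
the real and imaginary parts of a module or character, on which complex conjugation
acts by $+1$ and $-1$. The mirror exchanges them.

For a finite place $\p$ of $F$, let $\Delta_\p\subset\Delta$ be its decomposition group
and $\ell^{n_\p}$ the index of its decomposition group in $\Gamma$. For a finite set
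$\Sigma$ of such places,
\[
\chi_\Sigma=\sum_{\p\in\Sigma}\ell^{n_\p}\Ind_{\Delta_\p}^\Delta1
\]
is the permutation character of $\Delta$ on the places of $K_\infty$ above $\Sigma$.
Unions of sets of places are written by juxtaposition.

For $\Sigma$ disjoint from $L$, let $\EE_\Sigma(K_n)$ be the group of $\Sigma$-units of
$K_n$ tensored with $\Zl$. Let $\UU_L(K_n)$ be the pro-$\ell$-completion of the product
of the local unit groups above $\ell$, and $p_L:\EE_\Sigma(K_n)\to\UU_L(K_n)$ the
natural map. For $K_\infty$ we take unions over $n$, and we write
$\EE_\Sigma=\EE_\Sigma(K_\infty)$. The character of the kernel of $p_L$ on
$\EE_\Sigma^\ominus$, the group of $L$-infinitesimal imaginary $\Sigma$-units, is
denoted by $\chi_\Sigma^{L\ominus}$.

\begin{Th}[Main theorem]\label{main}
Let $(\bS,\bT)$ be admissible, $S=\bS\setminus L$ and $T=\bT\setminus L$.

In the special case $(\bS,\bT)=(LS,\emptyset)$, one has
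\[
\kappa^{LS}_\emptyset=-1\qquad\text{and}\qquad
\lambda^{LS}_\emptyset=(\lambda^\emptyset_L+\chi_{LS}-1)^*.
\]
In all other cases, $\kappa^{\bS\,\oplus}_\bT=0$ and
$\kappa^\bS_\bT=\kappa^{\bS\,\ominus}_\bT\geqslant0$. Moreover:
\begin{itemize}
\item[(i)] One has $\kappa^S_{LT}=0$ and, if $S\ne\emptyset$,
\[
\lambda^{S\,\ominus}_{LT}=\lambda^{S\,\ominus}_L
=\lambda^{\emptyset\,\ominus}_L+(\chi_S^\oplus-1)^*.
\]
\item[(ii)] One has $\kappa^{LS\,\ominus}_T=[p_L(\EE_T^\ominus)]$ and
\[
\lambda^{S\,\oplus}_{LT}=\lambda^{S\,\oplus}_L
=\lambda^{\emptyset\,\oplus}_L+(\chi_S^{L\ominus})^*.
\]
\item[(iii)] Let $F=\QQ$. Put $S_\varphi=\{p\in S\mid\Delta_p\subset\ker\varphi\}$ and
$m_\varphi=\max_{p\in S_\varphi}\ell^{n_p}$, with $m_\varphi=0$ if $S_\varphi$ is empty.
Then, summing over the imaginary irreducible characters,
\[
\kappa^L_S=\sum\nolimits^\ominus_\varphi m_\varphi\,\varphi\quad(S\ne\emptyset),\qquad
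\lambda^{S\,\oplus}_{LT}=\lambda^{S\,\oplus}_L=\lambda^{\emptyset\,\oplus}_L
+\sum\nolimits^\ominus_\varphi\Big(\sum_{p\in S_\varphi}\ell^{n_p}-m_\varphi\Big)\varphi^*.
\]
Also $\lambda^{\emptyset\,\oplus}_L=\lambda^{\emptyset\,\oplus}_\emptyset$, and this
character has the same $\varphi^*$-component as $\lambda^{S\,\oplus}_L$ whenever
$|S_\varphi|\leqslant1$.
\end{itemize}
\end{Th}

\Remark This is Theorem 3 of \cite{J3}, without the Leopoldt hypothesis made there in
(ii). Three points of the printed statement have to be read in accordance with the body
of that paper. In the examples, $\ell=3$, $F=\QQ$ and $K=\QQ(\mmu_3)$.
\begin{itemize}
\item In the special case it has $\chi_S$, where its Corollary 5 correctly has
$\chi_{LS}$. With $\chi_S$, the choice $S=\emptyset$ would give
$\lambda^L_\emptyset=-\omega$.
\item The condition $S\neq\emptyset$ and the convention for empty $S_\varphi$ are left
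implicit.
\item In (iii) it also writes the defect as
$(\chi_S\wedge\ell^{\max_{p\in S}n_p}\chi_\reg)^\ominus$. For $S=\{7,13,17\}$ this is
$2\omega$, whereas $\sum^\ominus m_\varphi\varphi=\omega$. The infimum must be taken
before restricting to $\Delta$, as in \cite[\S7]{J3}. That form is Proposition
\ref{abelian} below.
\end{itemize}

From now on we fix $e$ with $e\geqslant n_\p$ for all $\p\in LST$. Every pair considered
below consists of subsets of $LST$. We always take $n\geqslant e$, and we put
\[
w_n=\gamma^{\ell^n}-1,\qquad \nu_n=w_n/w_e .
\]

\section{Descent and the theorem of parameters}

At a place not above $\ell$, the residue field of $K_\infty$ is the $\Zl$-extension of a
finite field. Such a place therefore splits totally in every pro-$\ell$-extension in
which it is unramified. Hence
\begin{equation}\label{tame}
\CC^{LS}_T=\CC^{LS}_\emptyset\qquad\text{and}\qquad\CC^S_{LT}=\CC^S_L .
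\end{equation}
The descent to finite layers, on the other hand, does depend on $T$.

\begin{Lem}\label{descent}
Let $(\bS,\bT)$ be admissible and $X=\CC^\bS_\bT$.
\begin{itemize}
\item[(a)] If $\bT=\emptyset$, then $\Cl^\bS_\bT(K_n)\simeq X/w_nX\oplus\Zl$, with
$\Delta$ acting trivially on $\Zl$.
\item[(b)] If $\bT\ne\emptyset$, then $\Cl^\bS_\bT(K_n)\simeq X/\nu_nY$, for a
$\Lambda[\Delta]$-submodule $Y\supset w_eX$ independent of $n$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $X=\Gal(H/K_\infty)$ and $G_n=\Gal(H/K_n)$. The commutator subgroup of $G_n$ is
$w_nX$. By admissibility $H/K_n$ is unramified outside $\bS\bT$. So $\Cl^\bS_\bT(K_n)$
is the quotient of $G_n/w_nX$ by the decomposition groups above $\bT$. This gives (a),
since $G_n/X\simeq\Zl$ is a projective $\Zl[\Delta]$-module.

For (b), choose a place of $H$ over each place of $K_e$ above $\bT$. Its decomposition
group in $G_e$ meets $X$ trivially and maps onto $\Gamma^{\ell^e}$, so it is generated by
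a lift of $\gamma^{\ell^e}$. Write these lifts as $\sigma,y_1\sigma,\dots,y_t\sigma$ with
$y_i\in X$. The chosen places also represent all places of $K_n$ above $\bT$. Their
decomposition groups in $G_n$ are generated by $\sigma^{\ell^{n-e}}$ and by the elements
$(y_i\sigma)^{\ell^{n-e}}=(\nu_ny_i)\,\sigma^{\ell^{n-e}}$. Thus the restriction map
$X\to\Cl^\bS_\bT(K_n)$ is onto, with kernel $\nu_nY$, where $Y=w_eX+\sum\Zl y_i$. As $Y$
is the kernel for $n=e$, it is a $\Lambda[\Delta]$-submodule.
\end{proof}

\begin{Lem}\label{growth}
Let $X$ be a finitely generated $\Lambda$-module with invariants $\rho,\mu,\lambda$, and
$Y$ a submodule containing $w_eX$. Then
\[
v_\ell\big((X:\ell^nX+\nu_nY)\big)=\rho n\ell^n+\mu\ell^n+(\lambda-\kappa)n+O(1)
\]
for an integer $\kappa$ with $0\leqslant\kappa\leqslant\ell^e\rho$. One has
$\kappa\leqslant\rk_{\Zl}(Y/w_eX)$, with equality if $\rk_{\Zl}(X/w_eX)=\ell^e\rho$.
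\end{Lem}

\begin{proof}
Take a pseudo-isomorphism $\theta:X\to E=P\oplus A\oplus B$, where $P=\Lambda^\rho$,
$A=\bigoplus\Lambda/\ell^{a_i}$ with $\sum a_i=\mu$, and $B$ is $\Zl$-free of rank
$\lambda$. It induces a map with finite cokernel
\[
X/w_eX\longrightarrow P/w_eP\simeq\Zl^{\ell^e\rho}.
\]
Let $Q/w_eP$ be the image of $Y/w_eX$, and define $\kappa$ as its $\Zl$-rank. The
inequalities are clear. If $X/w_eX$ has rank $\ell^e\rho$, the map has finite kernel,
which gives the equality.

It remains to compute the index. Choose $c\geqslant e$ such that $\gamma^{\ell^c}$ acts
trivially on $B/\ell B$. For $k\geqslant c$, the element
$w_{k+1}/w_k=\sum_{i=0}^{\ell-1}\gamma^{i\ell^k}$ maps $B$ into $\ell B$. So
$\nu_nB\subset\ell^{n-c}B$ for $n\geqslant c$. Now add to $\theta(\ell^nX+\nu_nY)$, in
turn, the modules $\ell^nE$, $w_nE$, $\nu_nA$ and $\nu_nB$. The four steps have indices
at most $(E:\theta X)$, $(E:\theta X)$, $(A:w_eA)$ and $\ell^{c\lambda}$, and the result
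is $\ell^nE+\nu_n(Q\oplus A\oplus B)$. Up to a bounded factor, the required index is
therefore the order of
\[
(P/\nu_nQ)/\ell^n\ \oplus\ (A/\nu_nA)/\ell^n\ \oplus\ (B/\nu_nB)/\ell^n .
\]
Since $\nu_n$ is distinguished of degree $\ell^n-\ell^e$, the second term contributes
$\mu\ell^n+O(1)$ to the valuation. The third contributes $\lambda n+O(1)$. Finally,
$P/\nu_nP$ is $\Zl$-free and $\nu_nP/\nu_nQ\simeq P/Q$, so that
\[
P/\nu_nQ\simeq\Zl^{\rho(\ell^n-\ell^e)}\oplus P/Q
\]
as $\Zl$-modules. As $P/Q$ has rank $\ell^e\rho-\kappa$, the first term contributes
$n(\rho\ell^n-\kappa)+O(1)$.
\end{proof}

\begin{Prop}\label{bounds}
Theorem \ref{param} holds. One has $\kappa^{LS}_\emptyset=-1$, and
$0\leqslant\kappa^\bS_\bT\leqslant\ell^e\rho^\bS_\bT$ if $\bT\ne\emptyset$. Furthermore
$\rho^S_{LT}=\kappa^S_{LT}=0$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{growth} to each $\varphi$-component of the modules of Lemma
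\ref{descent}. In case (a), take $Y=w_eX$. Then $\kappa=0$ in Lemma \ref{growth}, and the
summand $\Zl$ accounts for the defect $-1$.

For $X=\CC^S_{LT}$, the module $X/\nu_{e+1}X$ is a quotient of $\Cl^S_{LT}(K_{e+1})$,
which is finite because $S$ is tame. So $X$ is $\Lambda$-torsion, and the last assertion
follows.
\end{proof}

\section{The mirror identities and their consequences}

\begin{Th}[Mirror identities, \cite{Gra,J2,J3}]\label{mirror}
Let $(\bS,\bT)$ be admissible and $d_\bS=\sum_{\p\in\bS\cap L}[F_\p:\Ql]$. Then
\begin{align*}
\rho^\bS_\bT-(\rho^\bT_\bS)^*&=d_\bS\,\chi_\reg-d\,\chi_\reg^\oplus,\\
\lambda^\bS_\bT-\kappa^\bS_\bT+\chi_\bT-1
&=(\lambda^\bT_\bS-\kappa^\bT_\bS+\chi_\bS-1)^*.
\end{align*}
\end{Th}

\begin{proof}
Let $\UU$ be the pro-$\ell$-completion of the product of the local unit groups of $K_n$
above $\bS$, and $\EE$ that of the group of $\bT$-units of $K_n$. The reflection formula,
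proved in the Appendix, reads
\[
x^\bS_\bT(n)-x^\bT_\bS(n)^*=\lg(\UU/\ell^n)-\lg(\EE/\ell^n).
\]
Every finitely generated $\Zl[\Delta]$-module $M$ satisfies
$\lg(M/\ell^n)=n[M]+\lg M[\ell^n]$, where $M[\ell^n]$ is its $\ell^n$-torsion. Since
$\mmu_{\ell^n}\subset K_n$, we have $\lg\UU[\ell^n]=n\chi_\bS^*$ and
$\lg\EE[\ell^n]=n\omega=n1^*$. The logarithm and the normal basis theorem give
$[\UU]$, and the unit theorem gives $[\EE]$:
\begin{equation}\label{units}
[\UU]=\ell^nd_\bS\,\chi_\reg,\qquad[\EE]=\ell^nd\,\chi_\reg^\oplus+\chi_\bT-1 .
\end{equation}
Now use Theorem \ref{param} and compare the coefficients of $n\ell^n$ and of $n$.
\end{proof}

\begin{Cor}\label{rank}
One has $\rho^{LS}_\emptyset=d\,\chi_\reg^\ominus$. Outside the special case,
$\kappa^{\bS\,\oplus}_\bT=0$.
\end{Cor}

\begin{proof}
Use the first identity for $(LS,\emptyset)$, together with $\rho^\emptyset_{LS}=0$. As
$\CC^\bS_\bT$ is a quotient of $\CC^{LS}_\emptyset$, we get $\rho^{\bS\,\oplus}_\bT=0$, and
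Proposition \ref{bounds} concludes.
\end{proof}

\begin{Cor}\label{lambda}
One has $\lambda^{LS}_\emptyset=(\lambda^\emptyset_L+\chi_{LS}-1)^*$ and
\begin{equation}\label{key}
\lambda^S_{LT}=\lambda^S_L=\lambda^\emptyset_L+(\chi_S-1-\kappa^L_S)^*.
\end{equation}
\end{Cor}

\begin{proof}
By \eqref{tame} and Proposition \ref{bounds}, the second identity for $(LS,\emptyset)$ is
the first assertion. For $(S,L)$ and $(\emptyset,L)$ it becomes
\[
\lambda^S_L+\chi_L-1=(\lambda^L_\emptyset-\kappa^L_S+\chi_S-1)^*
\qquad\text{and}\qquad
\lambda^\emptyset_L+\chi_L-1=(\lambda^L_\emptyset)^*.
\]
Subtracting gives \eqref{key}.
\end{proof}

For $S\neq\emptyset$ we have $\kappa^{L\,\oplus}_S=0$, so the imaginary part of \eqref{key}
is the formula in (i). Theorem \ref{main} is thus proved up to and including (i).

\section{Computation of the defect character}

By \eqref{units}, $\EE_T(K_n)^\ominus$ has character $\chi_T^\ominus$ for every
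$n\geqslant e$. So the space $\Ql\otimes\EE_T(K_n)^\ominus$ does not grow with $n$. Since
$\UU_L(K_e)$ injects into $\UU_L(K_n)$, the characters of the kernel and image of $p_L$ on
$\EE_T^\ominus$ may be computed in $K_e$, and
\begin{equation}\label{sum}
\chi_T^\ominus=\chi_T^{L\ominus}+[p_L(\EE_T^\ominus)].
\end{equation}

\begin{Th}\label{defect}
One has $\kappa^{LS\,\ominus}_T=[p_L(\EE_T^\ominus)]$.
\end{Th}

\begin{proof}
By class field theory, the kernel of $\Cl^{LS}_T(K_e)\to\Cl^\emptyset_T(K_e)$ is the
product of the completed local unit groups above $LS$, modulo the image of $\EE_T(K_e)$.
The group $\Cl^\emptyset_T(K_e)$ and the factors above $S$ are finite. Hence
\begin{equation}\label{cft}
[\Cl^{LS}_T(K_e)]^\ominus=[\UU_L(K_e)]^\ominus-[p_L(\EE_T^\ominus)]
=\ell^ed\,\chi_\reg^\ominus-[p_L(\EE_T^\ominus)].
\end{equation}
For $T=\emptyset$ the last term vanishes by \eqref{sum}, and so does
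$\kappa^{LS\,\ominus}_\emptyset$.

Let now $T\ne\emptyset$. Both parts of Lemma \ref{descent} apply to the single module
$X=\CC^{LS}_\emptyset=\CC^{LS}_T$. Using \eqref{cft} for $\emptyset$ and for $T$, we obtain
\[
[X/w_eX]^\ominus=\ell^ed\,\chi_\reg^\ominus,\qquad
[X/Y]^\ominus=\ell^ed\,\chi_\reg^\ominus-[p_L(\EE_T^\ominus)].
\]
By Corollary \ref{rank}, the first character is $\ell^e\rho^{LS}_\emptyset$. Every imaginary
component of $X$ is therefore in the equality case of Lemma \ref{growth}, and
$\kappa^{LS\,\ominus}_T=[Y/w_eX]^\ominus=[p_L(\EE_T^\ominus)]$.
\end{proof}

For the pair $(L,S)$, this theorem and \eqref{sum} give
$\chi_S^\ominus-\kappa^{L\,\ominus}_S=\chi_S^{L\ominus}$. Taking the real part of
\eqref{key} completes the proof of (ii).

\section{Application to abelian fields}

Let $F=\QQ$. Write $G$ for the abelian group $\Gal(K_e/\QQ)$ and $D_p\subset G$ for the
decomposition group of $p$. We use Brumer's theorem (\cite{Br}; see \cite[\S5.5]{Wa}):
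{\em if algebraic numbers in $\Qlb$ are $\ell$-adic units and are multiplicatively
independent, then their $\ell$-adic logarithms are linearly independent over
$\overline\QQ$.} We also use its corollary, proved in the same places, that abelian fields
satisfy Leopoldt's conjecture. Thus a real abelian field has only one $\Zl$-extension.

\begin{Prop}\label{abelian}
The character of $G$ on $p_L(\EE_S^\ominus)$ is the sum, each taken once, of the odd
characters $\psi:G\to\Qlb^\times$ that are trivial on $D_p$ for some $p\in S$. In other
words, it is the imaginary part of the infimum of $\sum_{p\in S}\Ind_{D_p}^G1$ and the
regular character of $G$.
\end{Prop}

\begin{proof}
No character occurs twice, since $\Ql\otimes\UU_L(K_e)$ is the regular representation. Only
the stated characters can occur, since the divisor map embeds $\Ql\otimes\EE_S^\ominus$ in
$\bigoplus_{p\in S}\Ql[G/D_p]$.

Conversely, let $\psi$ be odd and trivial on $D_p$. In the fixed field of $D_p$, let $\alpha$
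generate a positive power of a prime above $p$. As $p$ splits totally in that field, the
conjugates $g\alpha$, for $g\in G/D_p$, are multiplicatively independent. The element
\[
\alpha_\psi=\sum_{g\in G/D_p}\psi(g)^{-1}\otimes g\alpha
\]
lies in the $\psi$-eigenspace of $\Qlb\otimes\EE_S^\ominus$. Fix an embedding of $K_e$ in
$\Qlb$. The logarithm then defines a linear form that factors through $p_L$. Its value at
$\alpha_\psi$ is $\sum\psi(g)^{-1}\log_\ell(g\alpha)$, which is nonzero by Brumer's theorem.
So $p_L(\alpha_\psi)\ne0$.
\end{proof}

\begin{proof}[Proof of (iii)]
We have $G=\Delta\times C$ with $C$ cyclic of order $\ell^e$, and
$D_p=\Delta_p\times C^{\ell^{n_p}}$. Let $\xi$ be an absolutely irreducible constituent of an
imaginary $\varphi$, and $\eta$ a character of $C$. Then $\xi\eta$ is trivial on $D_p$ exactly
when $p\in S_\varphi$ and $\eta^{\ell^{n_p}}=1$. As $p$ varies in $S_\varphi$, these groups of
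characters $\eta$ are nested, so their union has $m_\varphi$ elements. Restricting Proposition
\ref{abelian} to $\Delta$ and applying Theorem \ref{defect}, we get
$\kappa^{L\,\ominus}_S=\sum^\ominus m_\varphi\varphi$. This is all of $\kappa^L_S$ if
$S\ne\emptyset$.

The multiplicity of $\varphi$ in $\chi_S$ is $\sum_{p\in S_\varphi}\ell^{n_p}$. So the real part
of \eqref{key} is the stated formula for $\lambda^{S\,\oplus}_L$, and the coefficient of
$\varphi^*$ in the sum vanishes if $|S_\varphi|\leqslant1$.

It remains to see that $\lambda^{\emptyset\,\oplus}_L=\lambda^{\emptyset\,\oplus}_\emptyset$.
The group $\Cl^L_\emptyset(K_e)^\oplus$ has rank one, by the corollary of Brumer's theorem. By
Lemma \ref{descent}(a), $w_e$ then has finite cokernel on $\CC^{L\,\oplus}_\emptyset$, hence on
its quotient $\CC^{\emptyset\,\oplus}_\emptyset$. By the structure theorem it also has finite
kernel on the latter module. Now the kernel of the surjection
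$\CC^\emptyset_\emptyset\to\CC^\emptyset_L$ is generated by the Frobenius elements of the places
of $K_\infty$ above $\ell$. These places are fixed by $\gamma^{\ell^e}$, so this kernel is killed
by $w_e$. Its real part is therefore finite.
\end{proof}

\section*{Appendix: The reflection formula at a finite layer}

Let $(\bS,\bT)$ be admissible, $N=K_n$ and $m=\ell^n$. Let $U$ be the product of the local unit
groups of $N$ above $\bS$, and $E$ the group of $\bT$-units of $N$.

\begin{Th*}[Gras \cite{Gra}]
One has $x^\bS_\bT(n)-x^\bT_\bS(n)^*=\lg(U/U^m)-\lg(E/E^m)$.
\end{Th*}

\begin{proof}
Let $C=\Cl^\emptyset_\bT(N)$ be the $\ell$-part of the class group of the ring of
$\bT$-integers. Let $V\subset N^\times/N^{\times m}$ consist of the classes whose valuations are
divisible by $m$ at all finite places outside $\bT$. Taking the $m$-th root of the divisor gives
the exact sequence
\[
1\to E/E^m\to V\to C[m]\to1 .
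\]
Localisation above $\bS$ maps $V$ to $U/U^m$, and we claim that
\[
1\to\Hom\big(\Cl^\bT_\bS(N),\mmu_m\big)\to V\to U/U^m\to\Cl^\bS_\bT(N)/m\to C/m\to1
\]
is exact. The places outside $\bS\bT$ are prime to $\ell$. So the class of $a\in N^\times$ lies
in the kernel of $V\to U/U^m$ exactly when $N(\sqrt[m]a)/N$ is split above $\bS$ and unramified
outside $\bT$. Kummer theory thus gives exactness at the first two terms.

Let $J$ be the idèle group of $N$. Let $W$ be the subgroup of idèles that are equal to $1$ above
$\bS$ and are units at all finite places outside $\bT$. Class field theory identifies the last
two terms with $J/N^\times J^mW$ and $J/N^\times J^mWU$, which gives exactness there. Finally,
$u\in U$ lies in $N^\times J^mW$ exactly when $uJ^mW$ contains some $a\in N^\times$. This says
that $a$ defines an element of $V$ with image $uU^m$, and the claim is proved.

Both sequences are $\Delta$-equivariant. Apply $\lg$ to them. The $\Hom$ term gives
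$x^\bT_\bS(n)^*$, and $\lg C[m]=\lg(C/m)$ because $C$ is finite. The formula follows.
\end{proof}

\section*{\normalsize\sc Addendum}

The main theorem is due to Jaulent \cite{J3}, as is the derivation of Corollary \ref{lambda}
from the mirror identities. The contribution of this note is the direct proof of Theorem
\ref{defect}. It takes the place of the ambiguous class formula for ray classes, the extension of
Greenberg's theorem to ray class groups, the inverse limits of units, the comparison of
$\mu$-invariants and the pseudo-exact diagrams of infinite Kummer extensions, which occupy
Sections 3--6 and the appendix of \cite{J3}.\smallskip

The closest earlier argument is in \cite{JMP}. Lemma \ref{descent} is Iwasawa's classical descent
(see \cite[\S13.3]{Wa} and \cite[\S2.2]{JMP}). The asymptotic formula of Lemma \ref{growth}, with
$\kappa$ coming from the free part, is obtained by a longer computation in \cite[\S3]{JMP}. In
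\cite[\S4.3]{JMP} the defect is found from the semi-local image of the $T$-units in an example
where $X$ is $\Lambda$-free. The equality case of Lemma \ref{growth} is what makes this method work
for every CM field considered here, whatever the torsion of $X$.\smallskip

Proposition \ref{abelian} is an instance of the abelian case of Jaulent's independence conjecture
\cite{J1}, and its proof is the usual one of Ax and Brumer. The same use of conjugate $p$-units
appears in the work of Itoh, Mizusawa and Ozaki \cite{IMO} and of Itoh \cite{It}, who first obtained
rank formulas of the type (iii). The equality
$\lambda^{\emptyset\,\oplus}_L=\lambda^{\emptyset\,\oplus}_\emptyset$ goes back to Greenberg
\cite[Prop.~1]{Gre}.

\def\refname{\normalsize\sc References}
{\footnotesize
\begin{thebibliography}{99}

\bibitem{Br} {\sc A. Brumer}, {\em On the units of algebraic number fields},
Mathematika {\bf 14} (1967), 121--124.

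\bibitem{Gra} {\sc G. Gras}, {\em Théorèmes de réflexion},
J. Théor. Nombres Bordeaux {\bf 10} (1998), 399--499.

\bibitem{Gre} {\sc R. Greenberg}, {\em On the Iwasawa invariants of totally real number fields},
Amer. J. Math. {\bf 98} (1976), 263--284.

\bibitem{It} {\sc T. Itoh}, {\em On tamely ramified Iwasawa modules for the cyclotomic
$\mathbb Z_p$-extension of abelian fields}, arXiv:1108.4266.

\bibitem{IMO} {\sc T. Itoh, Y. Mizusawa \& M. Ozaki}, {\em On the $\mathbb Z_p$-ranks of tamely
ramified Iwasawa modules}, arXiv:1103.3916.

\bibitem{J1} {\sc J.-F. Jaulent}, {\em Sur l'indépendance $\ell$-adique de nombres algébriques},
J. Number Theory {\bf 20} (1985), 149--158.

\bibitem{J2} {\sc J.-F. Jaulent}, {\em Généralisation d'un théorème d'Iwasawa},
J. Théor. Nombres Bordeaux {\bf 17} (2005), 527--553.

\bibitem{J3} {\sc J.-F. Jaulent}, {\em Sur les modules d'Iwasawa $S$-ramifiés $T$-décomposés},
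arXiv:2103.07300.

\bibitem{JM} {\sc J.-F. Jaulent \& C. Maire}, {\em Sur les invariants d'Iwasawa des tours
cyclotomiques}, Canad. Math. Bull. {\bf 46} (2003), 178--190.

\bibitem{JMP} {\sc J.-F. Jaulent, C. Maire \& G. Perbet}, {\em Sur les formules asymptotiques le
long des $\Zl$-extensions}, arXiv:1110.3595.

\bibitem{Sa} {\sc L. Salle}, {\em On maximal tamely ramified pro-2-extensions over the cyclotomic
$\mathbb Z_2$-extension of an imaginary quadratic field}, Osaka J. Math. {\bf 47} (2010), 921--942.

\bibitem{Wa} {\sc L. Washington}, {\em Introduction to cyclotomic fields}, 2nd ed.,
Graduate Texts in Math. {\bf 83}, Springer, 1997.

\end{thebibliography}}

\end{document}
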